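\documentclass[11pt,envcountsame]{llncs}
\usepackage{amsmath,amssymb,enumerate,fullpage}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\hCh}{\widehat{\mathrm{Ch}}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{The Exact Boundary of Tractability for\\ Classified Stable Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In Huang's {\sc classified stable matching} problem, institutes hire applicants subject to lower and upper bounds on classes of applicants. Huang's dichotomy theorem depends only on how the classes intersect: laminar classes are tractable, and crossing classes are intractable for the worst choice of bounds. Later work extended the tractable side to generalized matroids.

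We first determine the complexity for every finite set of hiring constraints, where a constraint is an arbitrary family of feasible sets. If every constraint satisfies three explicit conditions, in which case we call it tame, the problem is solvable in polynomial time. Any single constraint that is not tame makes it NP-complete, even if all institutes use that constraint.

We then turn to lists of unbounded length. A constraint given by classes and bounds is tame exactly when it consists of the independent sets of a matroid whose closures lie in an upward closed family of flats. This gives a dichotomy for all sets of such constraints, finite or not. We also give a polynomial algorithm for delta-matroids, which covers both Yokoi's generalized matroids and the closable hospitals with lower quota two of Boehmer and Heeger. For arbitrary tame constraints of unbounded size, exponentially many feasibility tests can be necessary.
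\end{abstract}

\section{Introduction}

Suppose that a department has three candidates $a,b,c$, of whom $a$ and $b$ work in algebra, and $b$ and $c$ work in geometry. It might want at most one new colleague in each field, or it might want at least one in each. The classes are the same in both cases. Yet if many departments have the first policy, it is NP-complete to decide whether the market has a stable matching, while with the second policy the question is easy.

Huang~\cite{Huang} introduced markets of this kind under the name {\sc classified stable matching}, as an extension of the model of Gale and Shapley~\cite{GS}. His dichotomy theorem sorts them by the inclusion posets of their classes, so it does not separate the two policies above. We ask for the complexity of each policy itself.

An instance consists of applicants and institutes, each with a strict preference list over part of the other side. Acceptability is mutual, and $m$ is the number of acceptable pairs. Institute $i$ has a list $\LL^i$ and a non-empty family $\F^i$ of \emph{feasible} subsets of $\LL^i$. A matching $\mu$ assigns each applicant $a$ to at most one institute $\mu(a)$ on his list; being unassigned is his worst outcome. The set assigned to $i$ is $\mu(i)$.

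Given a preference order, a set $Y$ \emph{dominates} a set $X$ if $|Y\cap P|\ge |X\cap P|$ for every initial segment $P$ of the order. Equivalently, $|Y|\ge|X|$ and, for each $j\le |X|$, the $j$th best member of $Y$ is at least as good as the $j$th best member of $X$.

\begin{definition}[Huang~\cite{Huang}]
A matching $\mu$ is \emph{stable} if $\mu(i)\in\F^i$ for all $i$ and there is no blocking group. A \emph{blocking group} consists of an institute $i$ and a set $Y\in\F^i$, $Y\neq\mu(i)$, such that $Y$ dominates $\mu(i)$ and $i\succeq_a\mu(a)$ for all $a\in Y$.
\end{definition}

A \emph{constraint} is a pair $(E,\F)$, with $E$ finite and $\emptyset\ne\F\subseteq 2^E$. It is \emph{classified} if $\F$ is defined by bounds $q^-(C)\le|X\cap C|\le q^+(C)$ on some classes $C\subseteq E$. These are Huang's constraints; a capacity is a bound on the class $E$. For a set $\Gamma$ of constraints, $\Gamma$-\textbf{CSM} is the problem of deciding whether a stable matching exists when each $(\LL^i,\F^i)$ is isomorphic to a member of $\Gamma$. The preferences are arbitrary.

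We write $X+a$ and $X-a$ for adding and removing an element, and $d(X,Y)=|X\sd Y|$. The \emph{majority} $\maj(X,Y,Z)$ consists of the elements lying in at least two of the three sets. Fix a constraint and an order on $E$. A set $D\subseteq E$ is \emph{viable} if it contains a feasible set. If one feasible subset of $D$ dominates all the others, we call it the \emph{choice} $\Ch(D)$, and we call $R(D)=D\setminus\Ch(D)$ the \emph{rejected set}.

\begin{definition}
A constraint is \emph{tame} if the following hold for every order on $E$.
\begin{description}
\item[(T1)] $\Ch(D)$ exists for every viable $D$.
\item[(T2)] $d(R(D),R(D'))\le d(D,D')$ for all viable $D,D'$. When equality holds, we say that $D$ and $D'$ are \emph{tight}.
\item[(T3)] The majority of three pairwise tight viable sets is viable.
\end{description}
\end{definition}

\subsubsection*{Our Results}

Our main theorem covers all constraints, classified or not.

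\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite set of constraints. If all of them are tame, then in polynomial time one can find a stable matching of a $\Gamma$-\textbf{CSM} instance or report that none exists. If one of them is not tame, then $\Gamma$-\textbf{CSM} is NP-complete, even when every institute has that one constraint and every applicant lists at most three institutes.
\end{theorem}

Tameness can be checked by inspecting $\Gamma$. The boundary it draws is fine. Suppose that an institute sees its applicants as disjoint pairs $\{a_j,b_j\}$, hires only whole pairs, and must hire at least one pair. Then (T1) and (T2) hold. With two pairs, (T3) holds by the pigeonhole principle. With three pairs, the sets $\{a_1,a_2,a_3,b_j\}$ violate (T3), and the problem is NP-complete.

For classified constraints, tameness has a description that does not mention orders. Call $(E,\F)$ \emph{matroidal} if there are a matroid on $E$, with closure operator $\cl$, and a family $\U$ of its flats, closed under passing to larger flats, such that
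\[
\F=\{X : X \text{ is independent and } \cl(X)\in\U\}.
\]
When lists have unbounded length, we assume \emph{standard access}: we can test whether a set is feasible, and one feasible set is given for each institute. Without lower bounds the empty set will do.

\begin{theorem}\label{thm:classified}
A classified constraint is tame if and only if it is matroidal. In particular, one without lower bounds is tame if and only if it is a matroid. Let $\Gamma$ be any set of classified constraints, finite or not. If all are matroidal, then with standard access $\Gamma$-\textbf{CSM} is solvable in polynomial time with $O(m^2)$ feasibility tests. Otherwise it is NP-hard.
\end{theorem}

A constraint is a \emph{delta-matroid}~\cite{Bouchet} if for all $X,Y\in\F$ and $a\in X\sd Y$ there is $b\in X\sd Y$, possibly equal to $a$, with $X\sd\{a,b\}\in\F$.

\begin{theorem}\label{thm:delta}
Every delta-matroid is tame. Suppose that the constraint of each institute is a delta-matroid, or is tame and allows the empty set. Then, with standard access and lists of any length, one can find a stable matching or report that none exists in polynomial time.
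\end{theorem}

These results contain both halves of Huang's theorem. Laminar classes define generalized matroids~\cite{Yokoi}, which are delta-matroids, and a feasible set can be found by dynamic programming on the tree of classes. Two crossing classes with upper bound one, all other bounds being vacuous, do not define a matroid.

Finally, the finiteness assumption in Theorem~\ref{thm:main} cannot simply be replaced by standard access.

\begin{theorem}\label{thm:lower}
A deterministic algorithm with standard access that decides the existence of a stable matching for all instances with tame constraints needs $2^{\Omega(m)}$ feasibility tests.
\end{theorem}

Sections~\ref{sec:alg} and~\ref{sec:np} prove the two halves of Theorem~\ref{thm:main}. Section~\ref{sec:long} proves Theorems~\ref{thm:classified} and~\ref{thm:delta}. The example behind Theorem~\ref{thm:lower} is in the appendix.

\subsection{Related Work}

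Fleiner~\cite{Fleiner} showed that stable matchings exist under matroid constraints. Fleiner and Kamiyama~\cite{FK} used matroids to solve the laminar problem with bounds on both sides of the market, and Yokoi~\cite{Yokoi} extended their work to generalized matroids. For constraints on the institutes' side, hers is the largest tractable extension of Huang's model that we know of. Matroidal constraints go beyond it: the second policy of our opening example is matroidal, but has minimal feasible sets of different sizes. Chen, Ganian and Hamm~\cite{CGH} proved that the problem with unrestricted classes is $\Sigma_2^P$-complete. This is why Theorem~\ref{thm:classified} claims only NP-hardness.

Bir\'o, Fleiner, Irving and Manlove~\cite{BFIM} studied hospitals that either close or meet a lower quota, and proved NP-completeness for quota three. Boehmer and Heeger~\cite{BH} answered their question about quota two with a polynomial algorithm. Both results are cases of Corollary~\ref{cor:sizes} below.

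Our methods owe most to the theory of stable networks. Subramanian~\cite{Sub} expressed stable matchings as steady states of circuits with feedback. Mayr and Subramanian~\cite{MS} showed how the complexity of finding such states depends on the ability of the gates to copy a signal. Feder~\cite{Feder92,Feder95} developed the theory of gates that do not increase Hamming distance, including closure under majority and descriptions by 2-SAT. Condition (T2) is his nonexpansiveness condition. Lemmas~\ref{lem:network}, \ref{lem:between} and~\ref{lem:forkhard} adapt ideas from these works, and Lemma~\ref{lem:feder} is Feder's result. The gates in that theory are functions defined on all inputs, whereas an institute may have several undominated choices or none. Lemma~\ref{lem:fork} deals with the first difficulty. Condition (T3), the algorithm of Section~\ref{sec:alg} and the clause gadget of Section~\ref{sec:np} deal with the second.

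We use two classical results without proof.
\begin{description}
\item[Gale~\cite{Gale}.] For any order on a matroid, the greedy basis dominates every independent set.
\item[Schaefer~\cite{Schaefer}.] A Boolean relation closed under majority is the solution set of the clauses with at most two literals that it satisfies. For a finite set of non-empty Boolean relations, satisfiability of conjunctions of these relations (with repeated variables allowed, and no constants) is NP-complete unless all the relations share one of six properties: containing the all-zero tuple, containing the all-one tuple, or being closed under $\wedge$, under $\vee$, under majority, or under $x\oplus y\oplus z$.
\end{description}

\section{An Algorithm for Tame Constraints}\label{sec:alg}

We first restate stability in terms of who applies where. An \emph{undominated choice} from $D$ is a feasible subset of $D$ that no other feasible subset of $D$ dominates. If $\Ch(D)$ exists, it is the only undominated choice.

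\begin{lemma}\label{lem:network}
For arbitrary constraints, the stable matchings correspond bijectively, through $\mu(i)=D_i\setminus R_i$, to the systems of sets $R_i\subseteq D_i\subseteq\LL^i$ such that
\begin{enumerate}[(i)]
\item $D_i\setminus R_i$ is an undominated choice from $D_i$;
\item $a\in D_i$ if $i$ is first on the list of $a$;
\item if $i'$ directly follows $i$ on the list of $a$, then $a\in D_{i'}$ if and only if $a\in R_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
A matching $\mu$ gives the sets $D_i=\{a\in\LL^i: i\succeq_a\mu(a)\}$ and $R_i=D_i\setminus\mu(i)$, which satisfy (ii) and (iii). Conversely, (ii) and (iii) imply that $a$ lies in $D_i$ for an initial segment of his list, and in $R_i$ for all of that segment except possibly its last institute. He lies in $R_i$ for the entire segment only if it is his whole list. So the system comes from a unique matching. Condition (i) says that $\mu(i)$ is feasible and that $i$ has no blocking group. \qed
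\end{proof}

A set $P$ is \emph{between} $D$ and $D'$ if $d(D,P)+d(P,D')=d(D,D')$, that is, if $D\cap D'\subseteq P\subseteq D\cup D'$. The majority of three sets is the only set that is between each two of them.

\begin{lemma}\label{lem:between}
Assume (T1) and (T2). If $D,D'$ are tight and $P$ is a viable set between them, then $P$ is tight with both, and $R(P)$ is between $R(D)$ and $R(D')$. If $D_1,D_2,D_3$ are pairwise tight and their majority $D$ is viable, then $R(D)=\maj(R(D_1),R(D_2),R(D_3))$.
\end{lemma}

\begin{proof}
We have
\[
d(R(D),R(D'))\le d(R(D),R(P))+d(R(P),R(D'))\le d(D,P)+d(P,D')=d(D,D'),
\]
and the two ends are equal. This gives the first statement. For the second, apply the first to each of the three pairs. \qed
\end{proof}

Now let all constraints be tame, and let $R_i(\cdot)$ be the rejection function of institute $i$. The pairs $(D,R_i(D))$ need not be closed under majority. The idea is to use a linear program to discard pairs that no stable matching uses, and to show that the remaining ones are closed under majority.

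The program has a variable $\lambda_i(D)\ge0$ for each institute $i$ and each viable $D\subseteq\LL^i$:
\begin{gather}
\sum_D\lambda_i(D)=1,\qquad
x_{ia}=\sum_{D:\,a\in D}\lambda_i(D),\qquad
y_{ia}=\sum_{D:\,a\in R_i(D)}\lambda_i(D), \label{lp1}\\
x_{ia}=1 \text{ if $i$ is first on the list of $a$},\qquad
x_{i'a}=y_{ia} \text{ if $i'$ directly follows $i$ on it}. \label{lp2}
\end{gather}
The algorithm is shown in Figure~\ref{fig:alg}.

\begin{figure}[h]
\hrule\medskip
\begin{enumerate}
\item If (\ref{lp1})--(\ref{lp2}) has no solution, report that there is no stable matching.
\item By maximizing each variable in turn, find the family $\Sigma_i$ of the sets $D$ for which $\lambda_i(D)>0$ in some solution.
\item Regard $x_{ia},y_{ia}$ as Boolean variables. For each $i$, write down all clauses with at most two literals, in the variables of $i$, that hold for the incidence vector of $(D,R_i(D))$ for every $D\in\Sigma_i$. Add the equations (\ref{lp2}), and call the resulting 2-SAT formula $\Phi$.
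\item If $\Phi$ is unsatisfiable, report that there is no stable matching. Otherwise take a solution, and assign $a$ to $i$ when $x_{ia}=1$ and $y_{ia}=0$.
\end{enumerate}
\hrule
\caption{The algorithm for tame constraints.}\label{fig:alg}
\end{figure}

\subsection{Correctness of the Algorithm}

Assume that the program has a solution. By averaging solutions, fix one in which each $\lambda_i$ has support exactly $\Sigma_i$. Let $\ell(a)$ be the last institute on the list of $a$. The next lemma plays the part that complementary slackness plays for fractional stable marriages~\cite{RRV}.

\begin{lemma}\label{lem:tight}
Any two members of $\Sigma_i$ are tight. Moreover, $y_{\ell(a)a}\in\{0,1\}$ for all $a$.
\end{lemma}

\begin{proof}
Draw $D,D'$ independently from $\lambda_i$, and let
\[
\delta_i=\mathbb{E}\bigl[d(D,D')-d(R_i(D),R_i(D'))\bigr]
=\sum_{a\in\LL^i}\bigl(2x_{ia}(1-x_{ia})-2y_{ia}(1-y_{ia})\bigr).
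\]
By (T2), the quantity inside the expectation is never negative. By (\ref{lp2}), the sum over all institutes telescopes along the list of each applicant:
\[
\sum_i\delta_i=-\sum_a 2y_{\ell(a)a}(1-y_{\ell(a)a})\le0 .
\]
So every term on both sides vanishes, which gives both statements. \qed
\end{proof}

\begin{lemma}\label{lem:maj}
The relation $\{(D,R_i(D)):D\in\Sigma_i\}$ is closed under majority.
\end{lemma}

\begin{proof}
For each $i$, draw $D_1,D_2,D_3$ independently from $\lambda_i$, and let $\lambda'_i$ be the distribution of their majority $D$. By Lemma~\ref{lem:tight} and (T3), $D$ is viable. By Lemma~\ref{lem:between}, $R_i(D)$ is the majority of the sets $R_i(D_j)$. Hence (\ref{lp1}) holds for $\lambda'$ with $x'_{ia}=\psi(x_{ia})$ and $y'_{ia}=\psi(y_{ia})$, where $\psi(t)=3t^2-2t^3$. Since $\psi(1)=1$, these values satisfy (\ref{lp2}). So $\lambda'$ is a solution, and the support of $\lambda'_i$ lies in $\Sigma_i$. That support contains the majority of any three members of $\Sigma_i$. \qed
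\end{proof}

By Lemma~\ref{lem:network}, a stable matching gives an integral solution of the program. So it has $D_i\in\Sigma_i$ for all $i$, and it satisfies $\Phi$. Conversely, by Lemma~\ref{lem:maj} and Schaefer's first statement, a solution of $\Phi$ gives each institute a pair $(D,R_i(D))$ with $D\in\Sigma_i$. By (\ref{lp2}) and Lemma~\ref{lem:network}, it is a stable matching. Thus the solutions of $\Phi$ are exactly the stable matchings.

The running time is polynomial in $\sum_i 2^{|\LL^i|}$. If $\Gamma$ is finite, the institutes' lists have bounded length. This proves the first half of Theorem~\ref{thm:main}.

\subsection{Structures of the Stable Matchings}

Two properties that Huang established for laminar classes (the second without lower bounds) hold for all tame constraints.

\begin{corollary}
Suppose that all constraints are tame. Then the same applicants are assigned in every stable matching. Moreover, given an odd number of stable matchings, giving each applicant the median of his outcomes yields a stable matching.
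\end{corollary}

\begin{proof}
Applicant $a$ is unassigned exactly when $\ell(a)$ rejects him. By the second statement of Lemma~\ref{lem:tight}, this happens for all members of $\Sigma_{\ell(a)}$ or for none. Next, the coordinatewise majority of an odd number of solutions of a 2-SAT formula is again a solution. The variables $x_{ia}$ and $y_{ia}$ express $i\succeq_a\mu(a)$ and $i\succ_a\mu(a)$, so their majority describes the median outcome of $a$. \qed
\end{proof}

\section{NP-completeness for All Other Constraints}\label{sec:np}

For finite $\Gamma$, stability can be checked by enumerating the feasible sets, so $\Gamma$-\textbf{CSM} is in NP. For hardness, we fix one constraint $(E,\F)$ and build circuits out of copies of it.

\subsubsection*{Circuits}

A \emph{gate} is a copy of $(E,\F)$ with an order and a partition of $E$ into \emph{present} elements, \emph{absent} elements and \emph{inputs}. Some of the elements that are not absent are also marked as \emph{outputs}. A \emph{state} of the gate gives each input a value in $\{0,1\}$ and selects an undominated choice $X$ from the set $D$ of present elements and inputs of value $1$. In particular, $D$ must be viable. An output has value $1$ if it lies in $D\setminus X$, and $0$ otherwise.

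A \emph{circuit} consists of gates and of wires from outputs to inputs. Each input receives exactly one wire, and each output sends at most one. Cycles are allowed. A \emph{steady state} puts every gate in a state so that the two ends of each wire have the same value.

Consider an order, a viable set $D$ and an element $a\notin D$ such that $\Ch(D)$ and $\Ch(D+a)$ exist. We call this data
\begin{itemize}
\item an \emph{inverter} if there is an element $b\in R(D)\setminus R(D+a)$;
\item a \emph{fork} if $d(R(D),R(D+a))\ge2$.
\end{itemize}
An inverter gives a NOT gate: $D$ is present, $a$ is the input, $b$ is the output, and all other elements are absent.

\begin{lemma}\label{lem:realize}
Suppose that the constraint has an inverter. Then any circuit can be turned in polynomial time into an instance that has a stable matching if and only if the circuit has a steady state. All institutes have the constraint $(E,\F)$, and each applicant lists at most three of them.
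\end{lemma}

\begin{proof}
Insert two new NOT gates into every wire. Make each gate an institute and each of its elements an applicant. Identify the applicants at the two ends of a wire, and let this applicant rank the institute at its tail directly above the one at its head. In a NOT gate the input and the output are different elements. So every resulting list is a path through at most three distinct institutes, and it starts at a present or an absent element.

An applicant who is an absent element must be kept from applying. Put a new institute at the top of his list, and let all its other applicants be new and list only that institute. It ranks first a feasible set $X$ of maximum size, and he plays the role of a member of $X$. (We have $X\neq\emptyset$, because $\F=\{\emptyset\}$ has no inverter.) Everyone applies to this institute, and $X$ dominates all feasible sets, so he is always accepted there.

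Now the conditions of Lemma~\ref{lem:network} are exactly those of a steady state. \qed
\end{proof}

\subsubsection*{Fork Gadget}

The next lemma shows that an institute with several undominated choices can also copy a signal, using only sets from which its choice is unique. We use three immediate properties of domination. If $Y$ dominates $X$, then $|Y|\ge|X|$; the set $Y$ contains every initial segment that $X$ contains; and if $|Y|=|X|$, then $Y$ lies in every initial segment that contains $X$.

\begin{lemma}\label{lem:fork}
A constraint without a fork satisfies (T1) and (T2) for every order.
\end{lemma}

\begin{proof}
Given (T1), we obtain (T2) by walking from $D$ up to $D\cup D'$ and down to $D'$, one element at a time. All sets on this walk are viable.

We prove by induction on $|W|$ that, for viable $W$, the choice $\Ch(W)$ exists under every order. Let $k$ be the maximum size of a feasible subset of $W$, and call the feasible subsets of that size \emph{largest}. We make two observations.

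\begin{quote}
\textbf{Observation 1.} If $W'\subsetneq W$, every feasible $Y\subseteq W'$ is contained in a feasible subset of $W'$ of maximum size.
\end{quote}
Indeed, rank $Y$ first and take $\Ch(W')$, which exists by induction.

\begin{quote}
\textbf{Observation 2.} Suppose that a largest set $X$ is ranked first, $a\in X$, and $W-a$ is viable. Then $d(\Ch(W-a),X-a)\le1$.
\end{quote}
Indeed, $\Ch(W)=X$ under this order, and $\Ch(W-a)$ exists by induction. The distance in question equals $d(R(W-a),R(W))$, and there is no fork.

\smallskip
\emph{The largest sets are the bases of a matroid.} Let $X,Y$ be largest and $a\in X\setminus Y$. Rank $X$ first and $Y\setminus X$ next. The set $\Ch(W-a)$ dominates $Y$, so it has $k$ elements and lies in $X\cup Y$. By Observation~2, it equals $X-a+b$ for some $b\in Y\setminus X$. This is the basis exchange axiom.

\smallskip
\emph{Every feasible subset of $W$ lies in a largest set.} Otherwise, let $Y$ be an inclusion-maximal feasible subset of $W$ with $|Y|<k$. Take a largest $X$ for which $Z=X\cap Y$ has maximum size, and pick $y\in Y\setminus X$ and $a\in X\setminus Y$. By Observation~1, $Y$ has maximum size among the feasible subsets of $W-a$. Since $|Y|\le k-1$, Observation~2 gives a feasible set $X'\subseteq X-a$ with $|X'|=|Y|$.

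Rank $Z+y$ first and $X\setminus Z$ next, and let $Y'=\Ch(W-a)$. This set has size $|Y|$ and dominates both $Y$ and $X'$. Hence $Z+y\subseteq Y'\subseteq X+y$. If $X+y\ne W$, then Observation~1 extends $Y'$ to a largest set containing $Z+y$, contrary to the choice of $X$. So $W=X+y$, $Y=Z+y$ and $|X\setminus Y|\ge2$.

Now rank $Z$ first, then $a$, then $y$, and then the rest. A subset of $W$ that is not dominated by $X=W-y$ must contain $Z+a+y$, so it is infeasible by the maximality of $Y$. Thus $\Ch(W)=X$ and $R(W)=\{y\}$. In $W-a$, the set $Y$ is an initial segment and is inclusion-maximal, so $\Ch(W-a)=Y$. Therefore $R(W-a)=(X\setminus Y)-a$, which is non-empty and does not contain $y$. This is a fork, a contradiction.

\smallskip
By Gale's theorem, under any order the greedy basis of the matroid dominates all feasible subsets of $W$. This completes the induction. \qed
\end{proof}

\begin{lemma}\label{lem:forkhard}
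A constraint with a fork has an inverter, and it is NP-hard to decide whether a circuit built from it has a steady state.
\end{lemma}

\begin{proof}
Let $D,a$ form the fork. If $a$ were rejected from $D+a$, the two choices would coincide and the distance would be $1$. So $R(D)\sd R(D+a)\subseteq D$. Also $|\Ch(D+a)|\ge|\Ch(D)|$, so $|R(D+a)|\le|R(D)|+1$. As the symmetric difference has at least two elements, one of them, say $b$, lies in $R(D)\setminus R(D+a)$. Thus we have an inverter.

Let $c\neq b$ be another element of the symmetric difference. In the gate with $D$ present and input $a$, each of the outputs $b,c$ equals the input or its negation. Adding NOT gates, we get a gadget that makes two copies of a signal.

Next, take the gate with $D-b$ present, inputs $a$ and $b$, and output $b$. The set $D-b$ contains $\Ch(D)$, so the gate has a state for all input values $u_a,u_b$. If $u_b=0$, the output is $0$ in every state. If $u_b=1$, it is $\neg u_a$. So this gate computes $u_b\wedge\neg u_a$.

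We can now evaluate any Boolean formula. A free variable is obtained by wiring one output of a copying gadget to its own input. To force the value $w$ of the formula to be $1$, use one more gate of the last kind, with $u_b=\neg w$ and with its output wired to its input $a$. The equation $z=\neg w\wedge\neg z$ has a solution exactly when $w=1$. This is a reduction from {\sc sat}. \qed
\end{proof}

\subsubsection*{Clause Gadget}

It remains to treat constraints for which (T1) and (T2) hold under every order, while (T3) fails under some order. Signals can no longer be copied, so each variable will pass through its clauses along a cycle.

Fix such an order. Among the pairwise tight triples with a non-viable majority, take one, $D_1,D_2,D_3$, with the smallest \emph{perimeter}, that is, sum of pairwise distances. Put
\[
D=\maj(D_1,D_2,D_3),\quad S_j=D_j\sd D,\quad
R^*=\maj(R(D_1),R(D_2),R(D_3)),\quad T_j=R(D_j)\sd R^*.
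\]
The sets $S_j$ are non-empty and pairwise disjoint, and the sets $T_j$ are pairwise disjoint. Tightness says that $|S_j|+|S_k|=|T_j|+|T_k|$ for $j\ne k$. Hence $|S_j|=|T_j|$.

\begin{lemma}\label{lem:minimal}
We have $D_j=D\cup S_j$ with $S_j\cap D=\emptyset$, and every feasible subset of $D_j$ contains $S_j$. Consequently $R(D_j)\subseteq D$ and $T_j\subseteq D$. Moreover, the constraint has an inverter.
\end{lemma}

\begin{proof}
Let $P$ be a viable set between $D$ and $D_1$. It is between $D_1$ and $D_2$, and between $D_1$ and $D_3$. By Lemma~\ref{lem:between}, the triple $P,D_2,D_3$ is pairwise tight. Its majority is $D$, so the minimality of the perimeter forces $P=D_1$. Taking $P=D\cup D_1$ gives $D\subseteq D_1$. Taking $P=D\cup X$ for a feasible $X\subseteq D_1$ gives $S_1\subseteq X$. The same holds for the other indices.

To find an inverter, move $S_2$ to the end of the order. This does not change $\Ch(D_1)$, since $D_1$ avoids $S_2$. It does not change $\Ch(D_2)$ either, since all feasible subsets of $D_2$ contain $S_2$. So $D_1$ and $D_2$ are still tight. Let $s\in S_2$. By Lemma~\ref{lem:between}, $R(D_1+s)$ differs from $R(D_1)$ in exactly one element $t$, and $t\in D$. If $t\notin R(D_1)$, then $\Ch(D_1+s)=\Ch(D_1)-t+s$. This set does not dominate $\Ch(D_1)$, because $t$ is ranked above $s$. So $t\in R(D_1)\setminus R(D_1+s)$. \qed
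\end{proof}

Return to the fixed order, and let $S=S_1\cup S_2\cup S_3$ and $T=T_1\cup T_2\cup T_3$. Take the gate with $D$ present, inputs $S$ and outputs $T$, and put a NOT gate after each output in $R^*$. If $A\subseteq S$ is the set of inputs of value $1$, then $D\cup A$ must be viable, and the set of resulting outputs of value $1$ is
\[
g(A)=\bigl(R(D\cup A)\sd R^*\bigr)\cap T .
\]
Thus $g(S_j)=T_j$, and wherever $g$ is defined,
\begin{equation}\label{eq:g}
d(g(A),g(A'))\le d(R(D\cup A),R(D\cup A'))\le d(A,A').
\end{equation}

Write $S_j=\{s_{j,1},\dots,s_{j,n_j}\}$ and $T_j=\{t_{j,1},\dots,t_{j,n_j}\}$. For $h<n_j$, wire the output $t_{j,h}$ (after its NOT gate, if any) to the input $s_{j,h+1}$. The result is the \emph{clause gadget}. It has three \emph{channels}: channel $j$ has the entry value $u_j$ at $s_{j,1}$ and the exit value $v_j$ at $t_{j,n_j}$. We identify a state of the gadget with a set $A$ on which $g$ is defined and which is consistent with the internal wires. In every state,
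\[
v_j-u_j=|g(A)\cap T_j|-|A\cap S_j|.
\]
Call a state \emph{balanced} if $v=u$. Let $Q\subseteq\{0,1\}^3$ be the set of entry vectors of the balanced states.

\begin{lemma}\label{lem:clause}
\begin{enumerate}[(i)]
\item Every state satisfies $v\le u$ coordinatewise.
\item $Q$ contains $100$, $010$ and $001$, but not $000$.
\item If $111\in Q$, then every state is balanced, and $Q$ contains a vector with exactly two ones.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e_j=v_j-u_j$. For $\{j,k,l\}=\{1,2,3\}$, inequality (\ref{eq:g}) gives
\begin{equation}\label{eq:e}
e_k+e_l-e_j=d(g(A),T_j)-d(A,S_j)\le0 .
\end{equation}
Adding two of these three inequalities proves (i).

If $A$ is balanced, then (\ref{eq:e}) is an equality. By (\ref{eq:g}), $D\cup A$ is then tight with each $D_j$.

\begin{quote}
\textbf{Claim.} If $A$ is a balanced state and $S_j\not\subseteq A$, then $A\setminus S_j$ is a balanced state.
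\end{quote}
Say $j=1$. The triple $D\cup A,D_2,D_3$ is pairwise tight. Its perimeter $2(|A\cap S_1|+|S_2|+|S_3|)$ is smaller than that of $D_1,D_2,D_3$. So its majority $D\cup(A\setminus S_1)$ is viable, and Lemma~\ref{lem:between} gives
\[
g(A\setminus S_1)=\maj(g(A),T_2,T_3)=g(A)\setminus T_1 .
\]
All values in channel $1$ have become $0$, and the other channels are unchanged. This proves the claim.

The balanced states $S_1,S_2,S_3$ put the three unit vectors in $Q$. A balanced state with entry $000$ contains none of the sets $S_j$. Three applications of the claim would then show that $D$ is viable, which is false. This proves (ii).

For (iii), let $A^*$ be a balanced state with entry $111$, and apply (\ref{eq:g}) to $A^*$ and any state $A$. The internal wires contribute equally to $d(g(A),g(A^*))$ and to $d(A,A^*)$, so $d(v,111)\le d(u,111)$. Together with (i), this gives $v=u$.

If $A^*\ne S$, the claim produces a balanced state whose entry has exactly two ones. If $A^*=S$, then $g(S)=T$. The set $D\cup S_2\cup S_3$ is viable, as it contains $D_2$, and it is the majority of the pairwise tight sets $D\cup S,D_2,D_3$. By Lemma~\ref{lem:between}, $g(S_2\cup S_3)=T_2\cup T_3$. So $011\in Q$. \qed
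\end{proof}

We now give the reduction. There are two cases.

\begin{itemize}
\item Suppose that $111\notin Q$. Applied to the three unit vectors, $\wedge$ and majority give $000$, while $\vee$ and $\oplus$ give $111$. So $Q$ has none of Schaefer's six properties, and satisfiability of conjunctions of $Q$-clauses is NP-hard. Given such a formula, create a gadget for each clause. For each variable, join the channels of its occurrences into a cycle, each exit feeding the next entry. By Lemma~\ref{lem:clause}(i), in a steady state the value never increases along a cycle, so it is constant. Hence all gadgets are balanced, and the values of the cycles satisfy the formula. Conversely, by the definition of $Q$, a satisfying assignment gives a steady state.

\item Suppose that $111\in Q$. Then $5\le|Q|\le7$, so $Q$ is not an affine subspace and is not closed under $x\oplus y\oplus z$. It is not closed under majority either. The relation $\neq$ has none of the other four properties. So satisfiability over $\{Q,\neq\}$ is NP-hard. After eliminating the disequalities by substitution, the same holds for $Q$-clauses on literals. Build the cycles as before, with a NOT gate before and after the channel of each negated occurrence. By Lemma~\ref{lem:clause}(iii), all states of a gadget are balanced. So again a steady state exists exactly when the formula is satisfiable.
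\end{itemize}

By Lemma~\ref{lem:fork}, a constraint that is not tame either has a fork or is of the kind just treated. In both cases it has an inverter, and the existence of a steady state is NP-hard to decide. Lemma~\ref{lem:realize} completes the proof of Theorem~\ref{thm:main}. We record one consequence for later use.

\begin{corollary}\label{cor:inverter}
A constraint without an inverter is tame.
\end{corollary}

\section{Lists of Unbounded Length}\label{sec:long}

The program of Section~\ref{sec:alg} is exponential in the length of an institute's list. In this section we identify the tame constraints in two natural settings and give algorithms that avoid this cost.

\subsection{Classified Constraints}

We prove Theorem~\ref{thm:classified}. The only property of a classified constraint that we need is \emph{convexity}: if $X\subseteq Y\subseteq Z$ and $X,Z$ are feasible, then so is $Y$.

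\begin{lemma}\label{lem:matroidal}
A matroidal constraint is tame, and its rejection function is monotone: $R(D)\subseteq R(D')$ for viable $D\subseteq D'$. Conversely, a convex tame constraint is matroidal.
\end{lemma}

\begin{proof}
Let the constraint be matroidal and let $D$ be viable. Then $\cl(D)\in\U$, so the greedy basis of $D$ is feasible. By Gale's theorem it is $\Ch(D)$. Thus $R(D)$ consists of the elements of $D$ that are spanned by better elements of $D$, and $R$ is monotone. There is no inverter, so Corollary~\ref{cor:inverter} applies.

Now let the constraint be convex and tame. Ranking an inclusion-maximal feasible set first shows that it equals $\Ch(E)$ for that order. So all such sets have the same size. Let $X,Y$ be two of them and $a\in X\setminus Y$. Rank $X-a$ first and $Y\setminus X$ next. Since $\Ch(E)$ dominates both $X$ and $Y$, it equals $X-a+b$ with $b\in Y\setminus X$. Hence the maximal feasible sets are the bases of a matroid $M$, in which all feasible sets are independent.

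Next, $R$ is monotone under every order. Otherwise $b\in R(D)\setminus R(D+a)$ for some viable $D$ and $a\notin D$, and (T2) gives $\Ch(D+a)=\Ch(D)+a+b$. By convexity, $\Ch(D)+b$ is a feasible subset of $D$, which is impossible.

Let $\U$ consist of the viable flats of $M$. It is upward closed, and it contains the closure of every feasible set. Conversely, let $X$ be independent with $D=\cl(X)$ viable. Extend $X$ to a basis $B$ of $M$, and rank $B$ first. Then $\Ch(E)=B$, and monotonicity gives $\Ch(D)\supseteq B\cap D\supseteq X$. As $\Ch(D)$ is an independent subset of $\cl(X)$, it equals $X$. So $X$ is feasible. \qed
\end{proof}

If the empty set is feasible, then $\U$ contains all flats, and a matroidal constraint is just a matroid. The hardness statement of Theorem~\ref{thm:classified} now follows from Theorem~\ref{thm:main}.

The algorithm is deferred acceptance with the institutes proposing, in the spirit of~\cite{Fleiner,FK,Yokoi}. Start with $D_i=\LL^i$ for all $i$. While some applicant $a$ has $i'$ directly after $i$ on his list, with $a\in D_{i'}$ and $a\notin R_i(D_i)$, delete $a$ from $D_{i'}$. Stop and report failure if a set ceases to be viable.

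By monotonicity and induction, $D_i$ always contains the set that Lemma~\ref{lem:network} associates with $i$ in any stable matching. So a report of failure is correct. If the loop ends without failure, then condition (iii) of that lemma holds, because the sets $R_i(D_i)$ only shrink. Conditions (i) and (ii) are clear, so we have a stable matching.

It remains to compute the choices. By (T2), if $D'=D\sd\{a\}$ and both sets are viable, then $\Ch(D')$ is $\Ch(D)$ or has the form $\Ch(D)\sd\{a,b\}$, possibly with $b=a$. So $O(m)$ tests either find $\Ch(D')$ or show that $D'$ is not viable. The given feasible set $X$ has $\Ch(X)=X$, and we reach $\LL^i$ from it one element at a time. There are $O(m)$ updates in all. This proves Theorem~\ref{thm:classified}.

\subsection{Delta-Matroids}

We extend the choice to all sets $D\subseteq E$. List the elements of $E\setminus D$ and then those of $D$, each part in order of preference. Let $\hCh(D)$ be the feasible set $X$ for which the incidence vector of $X\sd D$ is lexicographically smallest, and put $\hR(D)=\hCh(D)\sd D$. Then
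\begin{equation}\label{eq:viable}
D \text{ is viable}\iff\hR(D)\subseteq D,
\end{equation}
and $\hCh(D)=\Ch(D)$ whenever the latter exists. A map is \emph{nonexpansive} if it does not increase the distance $d$.

\begin{lemma}\label{lem:delta}
For a delta-matroid, $\hR$ is nonexpansive on $2^E$, and the constraint is tame.
\end{lemma}

\begin{proof}
Let $a\notin D$, $X=\hCh(D)$ and $X'=\hCh(D+a)$. The two lexicographic rules coincide on $E-a$. Under this common rule, each of $X,X'$ is the best among the feasible sets that agree with it on $a$. So either $X=X'$ or $a\in X\sd X'$. It suffices to exclude $|X\sd X'|\ge3$, for then $d(\hR(D),\hR(D+a))\le1$.

Suppose that $|X\sd X'|\ge3$, and let $b,b'$ be the first two elements of $(X\sd X')-a$ in the common listing. By symmetry, assume that $X$ is better than $X'$ at $b$. The exchange axiom gives a feasible set $X'\sd\{b,c\}$ with $c\in X\sd X'$. Unless $c=a$, this set agrees with $X'$ on $a$ and is better than $X'$. So $X'\sd\{a,b\}$ is feasible. The axiom also gives a feasible set $X\sd\{a,c'\}$ with $c'\in X\sd X'$. This set agrees with $X'$ on $a$, and it is better than $X'$ unless $c'=b$. So $X\sd\{a,b\}$ is feasible.

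Comparing $X$ with $X'\sd\{a,b\}$ shows that $X$ is better than $X'$ at $b'$. Comparing $X'$ with $X\sd\{a,b\}$ shows the opposite. This contradiction proves that $\hR$ is nonexpansive.

In particular there is no fork, so (T1) and (T2) hold by Lemma~\ref{lem:fork}. Let $D$ be the majority of pairwise tight sets $D_1,D_2,D_3$. The proof of Lemma~\ref{lem:between}, applied to $\hR$, gives $\hR(D)=\maj(R(D_1),R(D_2),R(D_3))\subseteq D$. By (\ref{eq:viable}), $D$ is viable. \qed
\end{proof}

The following result is due to Feder~\cite{Feder92,Feder95}. We include a short proof.

\begin{lemma}\label{lem:feder}
Let $f:2^N\to2^N$ be nonexpansive, with $|N|=n$. In polynomial time, given an evaluation oracle, one can decide whether $f$ has a fixed point. If so, one can find a fixed point and a 2-SAT formula whose solutions are exactly the fixed points.
\end{lemma}

\begin{proof}
Call the elements of $q\sd f(q)$ the \emph{defects} of $q$. A \emph{move} at a defect $e$ replaces $q$ by $q'=q\sd\{e\}$. It removes $e$ from the set of defects and then toggles at most one element $e'$ of that set. So either the number of defects drops, or it stays the same and $e'$ is a defect of $q'$. In the latter case we continue with a move at $e'$. A \emph{run} is such a sequence of at most $n$ moves.

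Let $z$ be a fixed point. Suppose that $q\ne f(q)$ and $d(f(q),z)=d(q,z)$. Then some defect $e$ lies in $q\sd z$, and the move at $e$ brings $q$ closer to $z$. By nonexpansiveness, $f(q')=f(q)\sd\{e'\}$ with $e'\in f(q)\sd z$, and $d(f(q'),z)=d(q',z)$. As $f(q')$ agrees with $z$ on $e'$, if $e'$ is a defect of $q'$ then it lies in $q'\sd z$, and the argument repeats. Every move approaches $z$, so this run reduces the number of defects.

Now let $p$ be arbitrary. Applying $f$ increases neither the number of defects nor the distance to $z$. Hence some $q\in\{p,f(p),\dots,f^n(p)\}$ has $d(f(q),z)=d(q,z)$. We try all runs from all these sets. If a fixed point exists, we find one, or else a set with fewer defects than $p$. So at most $n$ rounds find a fixed point or show that there is none.

Given a fixed point $z$, replace $f$ by $A\mapsto f(A\sd z)\sd z$, so that $\emptyset$ is fixed. As in Lemma~\ref{lem:between}, the fixed points are closed under majority. For the same reason, if $A\subseteq B$ and $B$ is fixed, then $f(A)\subseteq B$ and $|f(A)|=|A|$. Let $\overline A$ be the result of repeating $A:=A\cup f(A)$ until nothing changes. If a fixed point $B$ contains $A$, then $\overline A\subseteq B$, $f(\overline A)\subseteq\overline A$ and $|f(\overline A)|=|\overline A|$, so $\overline A$ is fixed. Thus some fixed point contains $A$ and avoids $A'$ if and only if $\overline A$ is fixed and avoids $A'$. Taking $|A|+|A'|\le2$, we find all clauses with at most two literals that the fixed points satisfy. \qed
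\end{proof}

We now finish the proof of Theorem~\ref{thm:delta}. For every institute, $\hR_i$ is nonexpansive on all subsets of $\LL^i$, either by Lemma~\ref{lem:delta} or because all sets are viable and (T2) holds. We can evaluate $\hR_i$ in polynomial time. Start at the given feasible set $X$, where $\hCh_i(X)=X$, and change one element at a time. At each step, search the sets within distance two of the previous value of $\hCh_i$.

Let $N$ be the set of acceptable pairs $(i,a)$ in which $i$ is not first on the list of $a$. For $p\subseteq N$, let $D_i(p)$ consist of the applicants $a$ who rank $i$ first or have $(i,a)\in p$. Put $(i',a)$ in $f(p)$ if $a\in\hR_i(D_i(p))$, where $i$ directly precedes $i'$ on the list of $a$. Then
\begin{equation}\label{eq:f}
d(f(p),f(p'))\le\sum_i d\bigl(\hR_i(D_i(p)),\hR_i(D_i(p'))\bigr)\le d(p,p').
\end{equation}
By Lemma~\ref{lem:network} and (\ref{eq:viable}), the stable matchings correspond to the fixed points $p$ of $f$ that satisfy all the implications
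\[
a\in\hR_i(D_i(p))\ \Longrightarrow\ a\in D_i(p).
\]
The conclusion is a coordinate of $p$ or is always true. At a fixed point, the premise is a coordinate of $p$, unless $i$ is last on the list of $a$. In that case it has the same truth value at all fixed points, since (\ref{eq:f}) holds with equality for them, and we read this value off one fixed point. So each implication is a clause with at most two literals. We add these clauses to the formula of Lemma~\ref{lem:feder} and solve it. This proves Theorem~\ref{thm:delta}.

\begin{corollary}\label{cor:sizes}
Let $\emptyset\neq K\subseteq\{0,\dots,|E|\}$ and $\F=\{X\subseteq E:|X|\in K\}$. This constraint is tame if and only if consecutive members of $K$ differ by at most two. Instances in which all institutes have tame constraints of this form are solvable in polynomial time, with lists of any length.
\end{corollary}

\begin{proof}
Suppose that consecutive members differ by at most two. We check the exchange axiom for $X,Y,a$. If $X$ and $Y$ are not nested, choose $b$ so that the size is preserved. If they are nested, one or two steps from $X$ towards $Y$ reach an allowed size. So Theorem~\ref{thm:delta} applies. On the other hand, let $k$ and $k'\ge k+3$ be consecutive in $K$. A set of size $k'$ has no rejected element, while a subset of size $k'-1$ has at least two. This violates (T2). \qed
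\end{proof}

The sets $K=\{0\}\cup\{l,\dots,u\}$ give the model of~\cite{BFIM,BH}. The same condition on gaps marks the tractable cases of the general factor problem~\cite{Cornuejols}.

\section{Conclusion and Future Work}

We have determined the complexity of stable matching under every finite set of constraints on the institutes and, given standard access, under every set of constraints defined by classes and bounds.

For infinite sets of constraints that are not classified, our results are not a complete classification. Theorem~\ref{thm:delta} gives large tractable families, and Theorem~\ref{thm:lower} shows that tameness alone is not enough under standard access. It would be interesting to find the exact condition in that model. Another direction is to allow constraints on both sides of the market, as in~\cite{FK,Yokoi}.

\appendix

\section{An Example for Theorem~\ref{thm:lower}}

Let $k\ge1$, $S=\{s_1,\dots,s_{4k}\}$, $T=\{t_1,\dots,t_{4k}\}$ and $E=S\cup T$. For $A\subseteq S$ with $|A|=k$, put $T_A=\{t_j:s_j\in A\}$. Define
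\[
\F_0=\{X:|X\cap S|\ge2k\},\qquad
\F_A=\F_0\cup\{X: A\subseteq X,\ |X\cap T_A|\le|X\cap S|-k\}.
\]

\subsubsection*{The Constraints Are Tame}

Under $\F_0$ nobody is rejected from a viable set, so tight sets are equal and $\F_0$ is tame.

Under $\F_A$, a set $D$ is viable if and only if $|D\cap S|\ge2k$ or $A\subseteq D$. In the first case $R(D)=\emptyset$. In the second, $\Ch(D)$ exists, and $R(D)$ consists of the worst
\[
\max\{0,\ |D\cap T_A|+k-|D\cap S|\}
\]
elements of $D\cap T_A$. Adding one element to a viable set changes $R(D)$ by at most one element. So (T1) and (T2) hold.

For (T3), let $D_1,D_2,D_3$ be pairwise tight. If all of them contain $A$, so does their majority. Otherwise, say $A\not\subseteq D_1$, so that $|D_1\cap S|\ge2k$ and $R(D_1)=\emptyset$. If $A\subseteq D_2$, then
\[
d(D_1,D_2)\ge1+\max\{0,\ 2k-|D_2\cap S|\}>|R(D_2)|,
\]
contrary to tightness. So $A\not\subseteq D_2$ and $R(D_2)=\emptyset$. Tightness now gives $D_1=D_2$, and the majority is the viable set $D_1$.

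\subsubsection*{The Instance}

One institute $i$ lists $E$ in a fixed order, and its constraint is $\F_0$ or some $\F_A$. Its given feasible set is $E$. For each $j$, there is an institute $h_j$ with capacity one and no lower bound. The remaining preferences are
\[
t_j:\ i\succ h_j,\qquad s_j:\ h_j\succ i,\qquad h_j:\ t_j\succ s_j .
\]
Thus $m=16k$. By Lemma~\ref{lem:network}, a stable matching corresponds to a viable set $D\supseteq T$ such that, for all $j$, we have $s_j\in D$ if and only if $t_j\in R(D)$. Under $\F_0$ this forces $D=T$, which is not viable. Under $\F_A$ the set $D=T\cup A$ has $R(D)=T_A$, so a stable matching exists.

A test of a set $X$ distinguishes $\F_A$ from $\F_0$ only if $A\subseteq X$ and $|X\cap S|<2k$. For a given $X$, this holds for at most $\binom{2k}{k}\le2^{-k}\binom{4k}{k}$ sets $A$. So an algorithm that makes fewer than $2^k$ tests on $\F_0$ receives the same answers on some $\F_A$, and it errs on one of the two instances. This proves Theorem~\ref{thm:lower}.

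\end{document}
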